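# Hot Bose–Einstein condensates with a recoiling reservoir: stochastic Ehrenfest relations that obey Kohn's theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

**The stochastic projected Gross–Pitaevskii equation (SPGPE) treats the thermal cloud as a static reservoir. Its Ehrenfest relations therefore do not close, contain cutoff terms, and violate Kohn's theorem. We extend the theory to a finite reservoir that recoils, rotates and heats, carrying the cutoff with it. The five Ehrenfest relations of an isolated gas then hold on every stochastic trajectory, at any cutoff, temperature and interaction strength, with no damping, noise or projector terms. The extended equation satisfies detailed balance and reduces to the SPGPE for an infinite reservoir. In a harmonic trap it gives an exactly undamped Kohn mode and a separate, damped relative mode.**

## 1 Introduction

A trapped Bose gas is very nearly isolated, so the atoms, momentum and energy lost by its condensate pass to its thermal cloud. In a harmonic trap this has a sharp consequence, known as Kohn's theorem. The centre of mass of the whole gas oscillates at the trap frequency without damping, and the internal motion is unaffected by it [1,2]. Only the motion of the condensate relative to the cloud can decay. Experiments resolve both oscillations [3,4].

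The Zaremba–Nikuni–Griffin theory respects Kohn's theorem because it evolves the cloud kinetically [5]. It assumes a symmetry-broken condensate, however, and is not designed for strongly fluctuating states. Stochastic field theories describe such states [6,7]. They can in principle be coupled to a kinetic equation, but in practice the cloud is replaced by a prescribed bath.

The SPGPE [8,9] evolves the modes below an energy cutoff as a classical field. The remaining modes form a reservoir that exchanges atoms with the field (number damping) and scatters from it (energy damping). Reservoirs with a prescribed rotation [10] or drift [11] have been treated, but they do not respond to the field.

Ehrenfest relations for the number-damped SPGPE were obtained in Ref. [12]. McDonald, Barnett, Atayee and Bradley [13] extended them to exact stochastic Ehrenfest relations (SERs) for both damping processes. They identified two limitations: the relations contain projector terms that must be discarded to make analytic progress, and the theory violates Kohn's theorem. Later analytic work on vortices, linear fluctuations and general collective coordinates also keeps the reservoir fixed [14–16].

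In this work we remove both limitations for the motion of the whole gas. We give the reservoir a position, momentum, spin, atom number and entropy, and attach the projector to it. We prove that exactly one reservoir motion is compatible with Ehrenfest's theorem, and that it exists for every field configuration. The resulting SERs contain those of Ref. [13] as a limit, and close exactly for the total centre of mass in a harmonic trap.

Section 2 reviews the static theory. Section 3 derives the extended equation and its SERs, and Section 4 applies them to the centre of mass. Section 5 relates the results to earlier work. Technical steps are given in the appendices.

## 2 Background

### 2.1 Gross–Pitaevskii equation

In $d\le3$ dimensions the Gross–Pitaevskii Hamiltonian is

$$H[\psi]=\int d\mathbf r\,\psi^*\Big(\frac{\hat{\mathbf p}^2}{2m}+V(\mathbf r,t)+\frac g2|\psi|^2\Big)\psi ,\tag{1}$$

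and $L\psi\equiv\delta H/\delta\psi^*$. We take $V$ smooth, with polynomially bounded derivatives and with $\nabla V$ growing at most linearly, uniformly on bounded time intervals. Without a cutoff or reservoir, and with $n=|\psi|^2$, the Ehrenfest relations are

$$\dot{\mathbf R}=\frac{\mathbf P}{m},\quad \dot{\mathbf P}=-\!\int\! n\nabla V,\quad \dot L_z=-\!\int\! n\,(\mathbf r\times\nabla V)_z,\quad \dot H=\!\int\! n\,\partial_tV,\quad \dot N=0 .\tag{2}$$

Moments are not divided by the atom number, so that $\mathbf R=\int\mathbf r\,n$.

### 2.2 Stochastic projected Gross–Pitaevskii equation

#### 2.2.1 Projector

The coherent region $C$ is spanned by the $\mathcal N$ eigenmodes, below a cutoff energy, of a reference oscillator with potential $V_0=\frac m2\sum_j\omega_j^2r_j^2$. The true potential $V$ need not equal $V_0$. The projector onto $C$ is $\mathcal P$, and $\mathcal Q=1-\mathcal P$.

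The field $\phi\in C$ has mode amplitudes $\alpha_n$ and norm $N_C$. We write $\langle\hat A\rangle=\langle\phi|\hat A|\phi\rangle$, and use $\langle\!\langle\cdot\rangle\!\rangle$ for ensemble averages. Functional derivatives with respect to $\phi$ are projected onto $C$. The Poisson bracket is

$$\{A,B\}_0=\frac1{i\hbar}\sum_{n\in C}\Big(\frac{\partial A}{\partial\alpha_n}\frac{\partial B}{\partial\alpha_n^*}-\frac{\partial A}{\partial\alpha_n^*}\frac{\partial B}{\partial\alpha_n}\Big).\tag{3}$$

For one-body operators it gives $\{\langle\hat A\rangle,\langle\hat B\rangle\}_0=\langle[\mathcal P\hat A\mathcal P,\mathcal P\hat B\mathcal P]\rangle/i\hbar$.

#### 2.2.2 Equations of motion

In Stratonovich form the SPGPE is [8,9]

$$i\hbar\,d\phi=\mathcal P\big\{(1-i\gamma)(L-\mu)\phi\,dt+V_\varepsilon\phi\,dt+i\hbar\,dW-\hbar\phi\,dU\big\},\tag{4}$$

where

$$V_\varepsilon(\mathbf r)=\hbar\!\int\! d\mathbf r'\varepsilon(\mathbf r-\mathbf r')\dot n(\mathbf r'),\qquad \varepsilon(\mathbf r)=\mathcal M\!\int\!\frac{d\mathbf k}{(2\pi)^d}s(k)e^{i\mathbf k\cdot\mathbf r}.\tag{5}$$

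The kernel is $s(k)=1/k$ in three dimensions, and is also positive in lower dimensions [17]. Each mode receives independent complex noise with $|dW_n|^2=(2\gamma k_BT/\hbar)dt$. The real noise obeys $dU(\mathbf r)dU(\mathbf r')=(2k_BT/\hbar)\varepsilon(\mathbf r-\mathbf r')dt$.

We take $\dot n=\{|\phi|^2,H\}_0$, as in the master equation of Ref. [8]. Reference [13] uses $-\nabla\cdot\mathbf j$, which differs from it by a projector term. Our conservation results cover both choices.

Both damping processes can be written in terms of finitely many real *channels* $F_a[\phi]$ with rates $\kappa_a$.

- For number damping, the $F_a$ are $\sqrt{2\hbar}\,\mathrm{Re}\,\alpha_n$ and $\sqrt{2\hbar}\,\mathrm{Im}\,\alpha_n$, and $\kappa_a=\gamma$.
- For energy damping, the densities $|\phi|^2$ span a finite-dimensional real space. We diagonalize the positive form $\hbar\iint\varepsilon\,nn'=\mathcal M\sum_a\ell_a(n)\ell_a(n')$ on this space, with linear functionals $\ell_a$. Then $F_a=\ell_a(|\phi|^2)$ and $\kappa_a=\mathcal M$.

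With $\dot F_a=\{F_a,H-\mu N_C\}_0$ and independent Wiener processes $w_a$, Eq. (4) becomes

$$i\hbar\,d\phi=\frac{\delta(H-\mu N_C)}{\delta\phi^*}dt+\sum_a\frac{\delta F_a}{\delta\phi^*}\circ dB_a,\qquad dB_a=\kappa_a\dot F_a\,dt-\sqrt{2\kappa_ak_BT}\,dw_a .\tag{6}$$

Thus the reservoir acts through the fluctuating Hamiltonian $\sum_aF_a\,dB_a/dt$.

#### 2.2.3 Energy cutoff and Galilean invariance

A commutator of finite matrices has zero trace, so $[\mathcal P\hat x\mathcal P,\mathcal P\hat p_x\mathcal P]\ne i\hbar\mathcal P$. No finite set of modes is therefore invariant under both translations and boosts. A Galilean-invariant theory must let the projector move as well as the reservoir.

## 3 Stochastic Ehrenfest relations

### 3.1 Recoiling reservoir

We replace the static reservoir by two physical assumptions.

**(R1)** The reservoir stays in internal equilibrium. It has atom number $N_I>0$, entropy $S$, spin $L_I$ about $z$, and a smooth internal energy $E_I(S,N_I,L_I)$. Its temperature, chemical potential and angular velocity are $T=\partial_SE_I>0$, $\mu=\partial_{N_I}E_I$ and $\Omega=\partial_{L_I}E_I$. It moves rigidly, with centre $\mathbf X$ and momentum per atom $\boldsymbol\Pi$. Its density is $N_Iw(\mathbf r-\mathbf X)$ and its mean field is $V_I(\mathbf r-\mathbf X)$. Both profiles are smooth, even and rapidly decaying, and $\int w=1$.

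**(R2)** In its own frame the reservoir acts as in the static theory, with the same projector and the same channels.

When the spin is retained we take $C$, $w$ and $V_I$ to be symmetric about $z$. Otherwise the spin and its relation are simply omitted.

Define the $2d$-component vectors $\hat\xi=(\hat{\mathbf r},\hat{\mathbf p})$, $\zeta=(\mathbf X,\boldsymbol\Pi)$ and $Z_\phi=\langle\hat\xi\rangle=(\mathbf R_\phi,\mathbf P_\phi)$, and the matrix $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The laboratory field is

$$\psi=e^{i\theta}D(\zeta)\phi,\qquad D(\zeta)=e^{i(\boldsymbol\Pi\cdot\hat{\mathbf r}-\mathbf X\cdot\hat{\mathbf p})/\hbar},\qquad\phi\in C,\tag{7}$$

where $\theta$ is the phase of the reservoir. If $\chi$ is its angle about $z$, the channels are $F_a[e^{i\chi\hat l_z/\hbar}\phi]$.

The total density is $n=|\psi|^2+N_Iw(\mathbf r-\mathbf X)$, and the total energy is

$$E=H[\psi]+\!\int\! V_I|\phi|^2+N_Ih_I+E_I,\qquad h_I=\frac{\boldsymbol\Pi^2}{2m}+\!\int\! d\mathbf r\,w(\mathbf r)\big[V(\mathbf r+\mathbf X,t)-V_0(\mathbf r)\big].\tag{8}$$

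The other totals are

$$\begin{gathered}N=N_C+N_I,\qquad Z=(\mathbf R,\mathbf P)=Z_\phi+N\zeta,\\ L_z=\langle\hat l_z\rangle+(\mathbf X\times\mathbf P_\phi+\mathbf R_\phi\times\boldsymbol\Pi+N\mathbf X\times\boldsymbol\Pi)_z+L_I .\end{gathered}\tag{9}$$

The kinetic part of the Lagrangian is the sum of the field and reservoir contributions,

$$i\hbar\langle\psi|\dot\psi\rangle+N_I\big[\tfrac12(\boldsymbol\Pi\cdot\dot{\mathbf X}-\mathbf X\cdot\dot{\boldsymbol\Pi})-\hbar\dot\theta\big]+L_I\dot\chi .$$

We evaluate the first term with

$$i\hbar D^\dagger\dot D=\dot{\mathbf X}\cdot\hat{\mathbf p}-\dot{\boldsymbol\Pi}\cdot\hat{\mathbf r}+\tfrac12(\boldsymbol\Pi\cdot\dot{\mathbf X}-\mathbf X\cdot\dot{\boldsymbol\Pi}).$$

The phase then appears only in $-\hbar N\dot\theta$. Hence $N$ is constant, and we set $N_I=N-N_C$. Up to a total derivative, the Lagrangian for an arbitrary generator $G$ is

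$$\mathcal L=i\hbar\langle\phi|\dot\phi\rangle+\mathbf P_\phi\cdot\dot{\mathbf X}-\mathbf R_\phi\cdot\dot{\boldsymbol\Pi}+N\boldsymbol\Pi\cdot\dot{\mathbf X}+L_I\dot\chi-G .\tag{10}$$

At fixed $S$ its Euler–Lagrange equations are

$$i\hbar\dot\phi=\frac{\delta G}{\delta\phi^*}+\mathcal P(\hat\xi^{T}J\dot\zeta)\phi,\tag{11a}$$

$$\dot Z_\phi+N\dot\zeta=J\partial_\zeta G,\tag{11b}$$

$$\dot\chi=\partial_{L_I}G,\qquad\dot L_I=-\partial_\chi G.\tag{11c}$$

### 3.2 Projector terms and the Poisson bracket

Equations (11a) and (11b) are implicit, since each contains both $\dot\phi$ and $\dot\zeta$. From (11a),

$$\dot Z_\phi=\{Z_\phi,G\}_0+cJ\dot\zeta,\qquad c\equiv\{Z_\phi,Z_\phi^T\}_0=N_CJ-e .$$

The antisymmetric matrix $e$ is the projector correction to the canonical commutator. For real vectors $v,v'$,

$$v^Te\,v'=\frac2\hbar\,\mathrm{Im}\,\big\langle\mathcal Q(v\cdot\hat\xi)\phi\,\big|\,\mathcal Q(v'\cdot\hat\xi)\phi\big\rangle .\tag{12}$$

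Substituting into (11b) and using $J^2=-1$ gives

$$KJ\dot\zeta=b_G,\qquad K\equiv N_IJ+e,\qquad b_G\equiv\{Z_\phi,G\}_0-J\partial_\zeta G .\tag{13}$$

The construction requires $K$ to be invertible, although $e$ need not be small. Appendix A shows that

$$\det K=\det(N_I+\Gamma)^2>0,\qquad\Gamma_{jk}=\langle\mathcal Q\hat a_j^\dagger\phi|\mathcal Q\hat a_k^\dagger\phi\rangle,\tag{14}$$

where $\hat a_j^\dagger$ are the raising operators of the reference oscillator. The matrix $\Gamma$ is positive semidefinite, so the projector always adds to the inertia of the reservoir. In one dimension, with highest mode $n_c$, we have $K=[N_I+(n_c+1)|\alpha_{n_c}|^2]J$.

From here on $\{\cdot,\cdot\}_0$ also includes the canonical pair $(\chi,L_I)$. Any function of the state evolves under (11) as

$$\dot A=\{A,G\}_0+\{A,Z_\phi\}_0^TJ\dot\zeta+(\partial_\zeta A)^T\dot\zeta=\{A,G\}_0-b_A^TJ\dot\zeta .$$

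Therefore $\dot A=\{A,G\}$, with

$$\{A,B\}=\{A,B\}_0-b_A^TK^{-1}b_B .\tag{15}$$

The two-form defined by (10) is exact, and is nondegenerate by (14). Thus (15) is a Poisson bracket. Eliminating $\dot\phi$ above amounts to taking a Schur complement of the symplectic matrix, whose determinant is therefore proportional to $\det K$. The Liouville measure is

$$d\lambda=\det(N_I+\Gamma)\prod_nd^2\alpha_n\,d\mathbf X\,d\boldsymbol\Pi\,d\chi\,dL_I .\tag{16}$$

### 3.3 Equation of motion and Itô form

By (R2), the generator over a time step is $E\,dt+\sum_aF_a\,dB_a$, and $\dot F_a\equiv\{F_a,E\}$. The energy that each channel removes is deposited in the reservoir as heat. Channel $a$ therefore acts through the vector field

$$Y_aA=\{A,F_a\}+\frac{\dot F_a}{T}\,\partial_SA .\tag{17}$$

The *recoiling SPGPE* is

$$\begin{gathered}(\mathbf S)\,dA=\big(\partial_tA+\{A,E\}\big)dt+\sum_aY_aA\circ dB_a,\\ dB_a=\big(\kappa_a\dot F_a+k_BT\,Y_a\kappa_a\big)dt-\sqrt{2\kappa_ak_BT}\,dw_a ,\end{gathered}\tag{18}$$

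where $dB_a$ is an Itô differential. The rates may depend on $(S,N_I,L_I)$, and the term $Y_a\kappa_a$ vanishes where they are constant.

We assume that $\sqrt{\kappa_a}$ is smooth and vanishes outside a compact set $\Sigma$ of reservoir states with $N_I>0$. This set may be arbitrarily large. The assumption only switches collisions off before the reservoir is exhausted. Appendix B shows that (18) then has a unique solution for all time.

For the field itself, Eq. (18) reads

$$i\hbar\,d\phi=\mathcal P\big\{(L_\zeta-\mu-h_I)\phi\,dt+(d\boldsymbol\Pi\cdot\hat{\mathbf r}-d\mathbf X\cdot\hat{\mathbf p})\circ\phi\big\}+\sum_a\frac{\delta F_a}{\delta\phi^*}\circ dB_a,\tag{19}$$

with $L_\zeta=(\hat{\mathbf p}+\boldsymbol\Pi)^2/2m+V(\mathbf r+\mathbf X,t)+V_I+g|\phi|^2$. This is Eq. (6) written in the accelerating frame of the reservoir.

The Itô correction to $Y_aA\circ dB_a$ is $\kappa_ak_BT\,Y_a^2A\,dt$. The SER for an arbitrary observable is therefore

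$$(\mathbf I)\,dA=\Big(\partial_tA+\{A,E\}+\sum_a\big[\kappa_a\dot F_a\,Y_aA+k_BT\,Y_a(\kappa_aY_aA)\big]\Big)dt+dW^A,\tag{20}$$

with noise correlations

$$dW^AdW^B=2k_BT\sum_a\kappa_a(Y_aA)(Y_aB)\,dt .\tag{21}$$

### 3.4 Finite-temperature stochastic Ehrenfest relations

We now evaluate (20) for the totals (8) and (9).

*Position and momentum.* Equation (11b) states that $\{Z,G\}=J\partial_\zeta G$ for every $G$. The channels do not depend on $\zeta$, and $Z$ does not depend on $S$, so $Y_aZ=0$. Differentiating (8) gives $\partial_{\boldsymbol\Pi}E=\mathbf P/m$ and $\partial_{\mathbf X}E=\int n\nabla V$.

*Angular momentum.* Rotate $\mathbf X$ and $\boldsymbol\Pi$ by $\vartheta$ about $z$, and send $\phi\to e^{-i\vartheta\hat l_z/\hbar}\phi$ and $\chi\to\chi+\vartheta$. The kinetic part of (10) is invariant, and its Noether charge is $L_z$. Hence $\{L_z,G\}=-dG/d\vartheta$. The channels are invariant, so $Y_aL_z=0$. The energy changes only through $\int nV$, which gives $dE/d\vartheta=\int n(\mathbf r\times\nabla V)_z$.

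*Energy.* Since $\partial_SE=T$, we have $Y_aE=\{E,F_a\}+\dot F_a=0$. Also $\{E,E\}=0$ and $\partial_tE=\int n\,\partial_tV$.

Every $Y_a$ thus annihilates every total, and we obtain our main result:

$$d\mathbf R=\frac{\mathbf P}{m}\,dt,\tag{22a}$$

$$d\mathbf P=-\Big(\int n\nabla V\Big)dt,\tag{22b}$$

$$dL_z=-\Big(\int n\,(\mathbf r\times\nabla V)_z\Big)dt,\tag{22c}$$

$$dE=\Big(\int n\,\partial_tV\Big)dt,\tag{22d}$$

$$dN=0 .\tag{22e}$$

These are the relations (2) of an isolated gas. They hold on each trajectory, for any cutoff, $T$, $g$, $\gamma$ and $\mathcal M$. We make the following remarks.

i) *Projector terms.* Nothing has been discarded. The coherent region alone still has damping, noise and projector terms, given by (20). Each one reappears with the opposite sign in the equation for the reservoir.

ii) *Uniqueness.* Suppose that $\phi$ obeys (19), with given $dB_a$ and an unspecified reservoir motion. Imposing (22a) and (22b) gives
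$$KJ\circ d\zeta=b_E\,dt+\sum_ab_{F_a}\circ dB_a,$$
which fixes $d\zeta$ by (14). Relations (22e), (22c) and (22d) then fix $dN_I$, $dL_I$ and $dS$ in turn. No other reservoir motion is compatible with Ehrenfest's theorem.

iii) *Choice of damping potential.* The derivation of (22) did not use the form of $dB_a$. It applies equally when $V_\varepsilon$ is built from $-\nabla\cdot\mathbf j$. Remark v) does require the form in (18).

iv) *Static limit.* Let $N\to\infty$ with an extensive reservoir and a fixed field. The coefficients of (18) converge with error $O(1/N)$ (Appendix C). For a reservoir at rest the limit is the SPGPE (4). With the choice in iii), the SERs for the field become those of Ref. [13].

v) *Thermal equilibrium.* Let $dm=e^{S/k_B}d\lambda\,dS$. Appendix B shows that the generator of (18) is
$$\mathcal GA=\{A,E\}+\sum_a\mathrm{div}_m\big[\kappa_ak_BT\,(Y_aA)\,Y_a\big].\tag{23}$$
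The first term is antisymmetric and the second is symmetric with respect to $m$, which is detailed balance. For a static confining trap, the microcanonical measures $f(E)\,dm$ on $\Sigma$ are stationary. For a large reservoir, expanding $S$ to first order in the energy and atom number of the field gives the usual grand canonical weight.

## 4 Application to centre of mass fluctuations

### 4.1 Stochastic equations for the centre of mass

Take $V=V_0-\mathbf f(t)\cdot\mathbf r$, with an arbitrary uniform force $\mathbf f$. Let $h(\zeta)=\boldsymbol\Pi^2/2m+V_0(\mathbf X)$, and let $H_0$ be the Hamiltonian (1) with $V=V_0$. Because $h$ is quadratic,

$$H_0[D\phi]+N_Ih(\zeta)=H_0[\phi]+Z_\phi\cdot\nabla h(\zeta)+Nh(\zeta).$$

Completing the square gives

$$E=\frac{h(Z)}{N}-\mathbf f\cdot\mathbf R+E_{\rm int},\qquad E_{\rm int}=H_0[\phi]+\!\int\! V_I|\phi|^2-\frac{h(Z_\phi)}{N}+E_I .\tag{24}$$

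Relations (22a) and (22b) now close:

$$m\ddot R_j=-m\omega_j^2R_j+Nf_j(t).\tag{25}$$

This is Kohn's theorem.

Call a function *internal* if it depends only on $(\phi,\chi,L_I,S)$. By (11b), internal functions have zero bracket with $Z$. By (15), the bracket of two internal functions is internal. The internal variables therefore obey (18) with $E$ replaced by $E_{\rm int}$, a closed system that contains neither $Z$ nor $\mathbf f$.

For a given realization of the noise, driving or displacing the whole gas thus leaves the internal trajectory unchanged. The density is only translated by $\mathbf R(t)/N$. This is the harmonic potential theorem [2], here valid on each trajectory.

The relative motion is described by $Z_\phi$. For internal $B$, Eq. (15) and $c+K=NJ$ give

$$\{Z_\phi,B\}=NJK^{-1}\{Z_\phi,B\}_0 .$$

Since $\mathcal P$ commutes with the oscillator Hamiltonian,

$$\{Z_\phi,E_{\rm int}\}_0=\Big(J-\frac cN\Big)\nabla h(Z_\phi)+Q=\frac KN\nabla h(Z_\phi)+Q,$$

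where $Q=\{Z_\phi,\int(V_I|\phi|^2+\tfrac g2|\phi|^4)\}_0$. The exact SER for the relative motion is then

$$(\mathbf S)\,dZ_\phi=J\nabla h(Z_\phi)\,dt+NJK^{-1}Q\,dt+\sum_aNJK^{-1}\{Z_\phi,F_a\}_0\circ dB_a .\tag{26}$$

The first term is free oscillation. The others are the mean-field, projector and reservoir forces of the static theory, each multiplied by the recoil matrix $NJK^{-1}$. When the modes at the cutoff are empty, this matrix is the number $N/N_I$.

### 4.2 Analytic solutions

*Exact Kohn line.* Consider one axis, with frequency $\omega$, and set $\mathbf f=0$. The first moment of the laboratory field $\psi$ is

$$R_C=R_\phi+N_CX=\frac{N_CR+N_IR_\phi}{N}.\tag{27}$$

Take any stationary internal ensemble. Draw $Z$ independently from the thermal weight $\exp[-h(Z)/Nk_BT_0]$, which is stationary under (25). The two remain independent at all times, and $\langle\!\langle R(\tau)R(0)\rangle\!\rangle=(Nk_BT_0/m\omega^2)\cos\omega\tau$. Therefore

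$$\langle\!\langle R_C(\tau)R_C(0)\rangle\!\rangle=\frac{k_BT_0\cos\omega\tau}{Nm\omega^2}\langle\!\langle N_C(\tau)N_C(0)\rangle\!\rangle+\frac{\langle\!\langle(N_IR_\phi)(\tau)\,(N_IR_\phi)(0)\rangle\!\rangle}{N^2}.\tag{28}$$

Separate $\langle\!\langle N_C\rangle\!\rangle^2$ from the number correlation. All the remaining terms have non-negative spectra. The spectrum of $R_C$ thus contains lines of zero width at exactly $\pm\omega$, with total weight at least

$$\frac{\langle\!\langle N_C\rangle\!\rangle^2k_BT_0}{Nm\omega^2}.\tag{29}$$

In the solution of Ref. [13], the entire variance $N_Ck_BT/m\omega^2$ lies in a damped resonance. Equation (29) shows that a fraction $N_C/N$ of that weight does not decay. No ansatz for the field has been used.

*Relative mode.* To obtain explicit rates we now make an approximation, of the same kind as in Ref. [13]. We restrict the field to small rigid displacements $\phi=D(y,q)\phi_0$ along $x$. Here $\phi_0$ is a real, even ground state with negligible weight at the cutoff. We hold $N_C$, $T$ and the rates fixed, and set $\Omega=0$.

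Then $Z_\phi=N_C(y,q)$ and $\{y,q\}=1/N_r$, where $N_r=N_CN_I/N$ is the reduced atom number. With $n_0=\phi_0^2$, the energy (24) becomes, up to a constant,

$$E_{\rm int}=N_r\Big(\frac{q^2}{2m}+\frac{m\omega_r^2y^2}{2}\Big),\qquad\omega_r^2=\omega^2+\frac1{mN_r}\int n_0\,\partial_x^2V_I .\tag{30}$$

To first order, $\delta\phi=(i/\hbar)(q\hat x-y\hat p_x)\phi_0$ and $\delta n=-y\,\partial_xn_0$. Hence

$$\sum_a\kappa_a(\delta F_a)^2=\frac{2\gamma}{\hbar}\big(q^2\langle\hat x^2\rangle+y^2\langle\hat p_x^2\rangle\big)+\hbar y^2\!\iint\!\varepsilon\,\partial_xn_0\,\partial_xn_0 ,$$

with no cross term because $\phi_0$ is real. Equations (20) and (21) reduce to an Ornstein–Uhlenbeck process,

$$\begin{aligned}dy&=\Big(\frac qm-2\Lambda_yy\Big)dt+\sqrt{\frac{4k_BT\Lambda_y}{N_rm\omega_r^2}}\,dw_1,\\ dq&=-\big(m\omega_r^2y+2\Lambda_qq\big)dt+\sqrt{\frac{4mk_BT\Lambda_q}{N_r}}\,dw_2,\end{aligned}\tag{31}$$

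with

$$\Lambda_y=\frac{\gamma m\omega_r^2\langle\hat x^2\rangle}{\hbar N_r},\qquad\Lambda_q=\frac{\gamma\langle\hat p_x^2\rangle}{\hbar mN_r}+\frac{\hbar}{2mN_r}\iint\varepsilon\,\partial_xn_0\,\partial_xn_0 .\tag{32}$$

The mode decays at the rate $\Lambda_y+\Lambda_q$ and oscillates at the frequency $[\omega_r^2-(\Lambda_y-\Lambda_q)^2]^{1/2}$.

For $V_I=0$, both rates exceed their static values by the factor $N/N_I$. The static theory therefore underestimates the damping by a factor of two when half the atoms are in the reservoir. For a one-dimensional Thomas–Fermi profile, dropping $\langle\hat p_x^2\rangle$, we find $\Lambda_y=(N/N_I)\,2\gamma\mu/5\hbar$. As $N_I\to\infty$, $\Lambda_y$ and $\Lambda_q$ become the rates $\Lambda_\gamma$ and $\Lambda_\varepsilon$ of Ref. [13].

For a spherical Thomas–Fermi profile of radius $R_0$, the Fourier transform of $n_0$ is $15N_Cj_2(kR_0)/(kR_0)^2$. Using $\int_0^\infty j_2^2(u)\,du/u=1/12$, the same approximations give

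$$\Lambda_y=\frac N{N_I}\frac{2\gamma\mu}{7\hbar},\qquad\Lambda_q=\frac N{N_I}\frac{25\,\hbar\mathcal MN_C}{16\pi^2mR_0^4}.\tag{33}$$

If only the condensate is displaced, by $x_0$, Eq. (27) gives its position as $(N_C/N)x_0\cos\omega t+(N_I/N)y(t)$. It ends up oscillating together with the cloud, whereas a static reservoir brings it to rest.

## 5 Discussion and Conclusions

### 5.1 Discussion

Several ingredients have precedents. Eliminating a recoiling body through the total momentum is the idea of the Lee–Low–Pines transformation [18]. Moving oscillator bases are used in quantum state diffusion [19], and variational dynamics is known to inherit conservation laws from a symmetric trial manifold [20]. Hamiltonian noise balanced by double-bracket damping preserves Gibbs measures [21,22]. Energy conservation through an entropy variable is standard in the GENERIC formalism [23,24]. In-phase and out-of-phase dipole modes are familiar from two-component theories [5].

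The contribution here is a projected stochastic field theory in which these structures are compatible with a sharp cutoff. This rests on the positivity in (14), and leads to the relations (22), (26) and (28).

Equations (20)–(29) are exact consequences of (18), while (30)–(33) also use the rigid-displacement approximation. Equation (18) itself rests on (R1) and (R2), and we have not derived it from the many-body Hamiltonian. It requires the cloud to equilibrate faster than it is disturbed, and it omits shape oscillations of the cloud. Angular momentum is treated only about a symmetry axis of the cutoff.

We have not simulated the equation. Relative to the SPGPE, a simulation must also apply $\hat{\mathbf r}$ and $\hat{\mathbf p}$ in the oscillator basis and invert one $2d\times2d$ matrix per evaluation.

### 5.2 Conclusions

We have extended the SPGPE and its SERs to a finite, dynamical reservoir. The position, momentum, axial angular momentum, energy and atom number of the whole gas obey the Ehrenfest relations of an isolated system on every trajectory. The theory retains detailed balance, satisfies Kohn's theorem at any cutoff, and contains the static theory as a limit. Allowing the reservoir and its cutoff to dilate and shear would be a natural route to breathing and quadrupole modes.

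## Appendix A: Projector terms

Write $\hat r_j=l_j(\hat a_j+\hat a_j^\dagger)/\sqrt2$ and $\hat p_j=i\hbar(\hat a_j^\dagger-\hat a_j)/\sqrt2\,l_j$, where $l_j$ is the oscillator length. Lowering operators reduce the energy, so they map $C$ into itself and $\mathcal Q\hat a_j\phi=0$. For a real vector $v=(v^r,v^p)$ it follows that

$$\mathcal Q(v\cdot\hat\xi)\phi=\sum_ju_j\,\mathcal Q\hat a_j^\dagger\phi,\qquad u_j=\frac1{\sqrt2}\Big(l_jv^r_j+\frac{i\hbar v^p_j}{l_j}\Big).$$

The map $v\mapsto u$ is a bijection onto $\mathbb C^d$. Direct substitution gives $v^TJv'=(2/\hbar)\,\mathrm{Im}\,u^\dagger u'$, and (12) gives $v^Te\,v'=(2/\hbar)\,\mathrm{Im}\,u^\dagger\Gamma u'$. Thus

$$v^TKv'=\frac2\hbar\,\mathrm{Im}\,u^\dagger(N_I+\Gamma)u' .$$

As a Gram matrix, $\Gamma$ has eigenvalues $\Gamma_j\ge0$. A unitary change of $u$ diagonalizes it and preserves the form $v^TJv'$, so the induced change of $v$ has unit determinant. In the new coordinates $K$ is a direct sum of the blocks $(N_I+\Gamma_j)\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. This proves (14).

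The correction can be large. From $\mathrm{Tr}[\mathcal P\hat a_j\mathcal P,\mathcal P\hat a_j^\dagger\mathcal P]=0$ we get $\mathrm{Tr}(\mathcal P\hat a_j\mathcal Q\hat a_j^\dagger\mathcal P)=\mathcal N$. This operator is diagonal and supported on modes next to the cutoff. If those modes have mean occupation $\bar n$, then $\langle\!\langle\Gamma_{jj}\rangle\!\rangle=\mathcal N\bar n$.

## Appendix B: Existence and equilibrium

**Existence.** By (14), the Itô coefficients in (20) are smooth wherever $N_I>0$. A unique local solution therefore exists.

The flow generated by $E$ conserves $S$ by definition, and conserves $L_I$ because $\partial_\chi E=0$. It also conserves $N_I$: gauge invariance gives $b_{N_C}=0$ and $\{N_C,E\}_0=0$.

Outside $\Sigma$ the increments $dB_a$ vanish, so $(S,N_I,L_I)$ is constant there. By continuity, a trajectory starting in $\Sigma$ cannot leave it, and one starting outside keeps its initial values of these variables.

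Hence $N_I$ stays away from zero, and $S$ and $L_I$ stay bounded. The field is bounded because $N_C<N$. Finally $\zeta=(Z-Z_\phi)/N$, and the right-hand sides of (22a) and (22b) grow at most linearly in $Z$. Gronwall's inequality excludes blow-up.

**Generator.** Hamiltonian vector fields preserve $d\lambda$ and leave $S$ fixed, so they have zero divergence with respect to $m$. The bracket does not involve $S$, so $\partial_S\dot F_a=\{F_a,T\}$. Using (17),

$$\begin{aligned}\mathrm{div}_m(k_BT\,Y_a)&=k_B\{T,F_a\}+e^{-S/k_B}\partial_S\big(e^{S/k_B}k_B\dot F_a\big)\\&=k_B\{T,F_a\}+\dot F_a+k_B\{F_a,T\}=\dot F_a .\end{aligned}$$

The product rule then gives

$$\mathrm{div}_m\big[\kappa_ak_BT(Y_aA)Y_a\big]=\kappa_a\dot F_a\,Y_aA+k_BT\,Y_a(\kappa_aY_aA),$$

which is the reservoir term of (20). This proves (23).

**Stationary states.** By (23), a probability density $\rho$ with respect to $m$ obeys

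$$\partial_t\rho=-\{\rho,E\}+\sum_a\mathrm{div}_m\big[\kappa_ak_BT(Y_a\rho)Y_a\big].$$

Let $V$ be static and confining. Take $\rho=f(E)\,\eta(S,N_I,L_I)$, with $f$ and $\eta$ smooth and compactly supported and $\eta=1$ near $\Sigma$. Then $\rho$ has compact support, $\{\rho,E\}=0$ and $\kappa_aY_a\rho=0$. It is therefore stationary. Since $\Sigma$ and its complement are both invariant, the restriction of $\rho$ to $\Sigma$ is stationary as well.

## Appendix C: Static limit

Let $E_I$ be extensive, and let $E_I/N$ and the rates be fixed functions of $(S,N_I,L_I)/N$. Use $(\phi,\zeta,\chi,S/N,L_I/N)$ as variables, restricted to a compact set. Then

$$K^{-1}=-\frac JN+O(N^{-2}),\qquad b_E=-NJ\partial_\zeta h_I+O(1),\qquad b_{F_a}=O(1).$$

Equation (13) gives $\dot\zeta=J\partial_\zeta h_I+O(1/N)$ for the Hamiltonian flow. Each $Y_a$ changes $\zeta$, $T$, $\mu$, $\Omega$ and the rates only at order $1/N$.

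In the limit, the reservoir follows a prescribed classical path with constant thermodynamic parameters, and (19) is the SPGPE in that frame. If $\zeta=0$ is a stationary point of $h_I$ and $\Omega=0$, a reservoir starting there stays at rest. Equation (19) is then Eq. (6), with potential $V+V_I$ and chemical potential $\mu+h_I(0,t)$. For $V=V_0$ the shift $h_I(0,t)$ vanishes.
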